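\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{center}
\textbf{\large A Short Proof of the Lebedev--Olevskii Theorem\\
on Changes of Variable and Fourier Multipliers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small \textsc{Abstract.} Lebedev and Olevskii proved that a
homeomorphic change of variable turns any bounded continuous
function on $\mathbb R^d$ or $\mathbb T^d$ into an $L^p$ Fourier
multiplier for all $p$, $1<p<\infty$, and that a single change of
variable serves a whole equicontinuous family. We give a short
proof of this result in full generality. It quotes only the
classical dyadic Littlewood--Paley inequality and Khintchine's
inequality; the theorem of Sj\"ogren and Sj\"olin is not used. The
change of variable is built from the distribution function of an
explicit product measure.

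}
\end{quotation}

\quad

\begin{center}
\textbf{1. Introduction}
\end{center}

Which spaces of harmonic analysis contain every continuous
function, up to a change of variable? The first example was found
by Bohr and P\'al (see [2, Ch.~4, Sec.~12]): a real continuous
function on the circle acquires a uniformly convergent Fourier
series when composed with a suitable homeomorphism. Kahane and
Katznelson [7] achieved the same for all members of a compact
family at once. Absolute convergence is in general out of reach, as
Olevskii [13] showed in answer to a question of Luzin. The subject
is surveyed in [14]; for later work see [8], [9].

Lebedev and Olevskii [10] settled the question for the algebras of
Fourier multipliers. Let $(G,\Gamma)$ be one of the dual pairs
$(\mathbb R^d,\mathbb R^d)$, $(\mathbb Z^d,\mathbb T^d)$. We take
$\mathbb T=\mathbb R/\mathbb Z$ and use the kernel
$e^{-2\pi i x\cdot\xi}$ in the Fourier transform. A function
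$m\in L^\infty(\Gamma)$ belongs to $M_p(\Gamma)$ if the operator
$u\mapsto(m\widehat u)^\vee$, defined on $L^p\cap L^2(G)$, is
bounded in the $L^p$ norm; the norm of this operator is denoted by
$\|m\|_{M_p}$. Since $M_1(\mathbb T)$ consists of the absolutely
convergent Fourier series, the answer for $p=1$ is negative. By
[10], it is positive for all $p$, $1<p<\infty$, simultaneously.

The proof in [10], the only one we know of, rests on a theorem of
Sj\"ogren and Sj\"olin [16] about refinements of general
Littlewood--Paley partitions. Repeated use of that theorem gives a
net of intervals and a double family of unspecified constants. A
second net is fitted to these constants by a diagonal argument in
$p$, and the homeomorphism is obtained by matching the two nets. A
separate construction with spherical shells handles the behavior at
infinity, and the torus is reached through Jodeit's extension
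theorem [6].

In this note we prove the result directly from two textbook
inequalities. We keep the general plan of [10]: after a radial
change of variable, the function is expanded in a rapidly
convergent series of step functions on lacunary partitions. The
simplification comes from reading both the partitions and the
homeomorphism off the binary expansion. Group the points according
to the positions of their first $n$ binary ones. Each group, once
moved to the origin, is split at the next stage by the ordinary
dyadic partition. So each stage costs a fixed factor, and
oscillations of size $1/n!$ are small enough for every $p$. Such
oscillations are produced by the distribution function of a measure
under which the gaps between successive ones are independent.
Neither the theorem of [16], nor a second net, nor a diagonal
argument is needed. The radial step reduces to one inequality for
scalar products, and the passage to the torus to one identity.

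Section 2 states the theorems, Section 3 lists what is used, and
Section 4 contains the proofs. In Section 5 we show, in answer to a
question from [10], that the radial step cannot be omitted.

\quad

\begin{center}
\textbf{2. Statement of Results}
\end{center}

Functions are complex-valued. A family $K$ is called uniformly
equicontinuous on a set $E$ if for each $\varepsilon>0$ there is a
$\delta>0$ such that $|f(x)-f(y)|\leq\varepsilon$ whenever
$f\in K$, $x,y\in E$, and $|x-y|\leq\delta$. The following are
Theorems 1 and 2 of [10].

\quad

\textsc{Theorem 1.} \emph{Suppose that $K$ consists of bounded
continuous functions on $\mathbb R^d$ and is uniformly
equicontinuous on each ball. Then some homeomorphism $h$ of
$\mathbb R^d$ onto itself satisfies $f\circ h\in M_p(\mathbb R^d)$
whenever $f\in K$ and $1<p<\infty$.}

\quad

\textsc{Theorem 2.} \emph{Suppose that $K$ is a uniformly
equicontinuous family of functions on $\mathbb T^d$. Then some
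homeomorphism $h$ of $\mathbb T^d$ onto itself satisfies
$f\circ h\in M_p(\mathbb T^d)$ whenever $f\in K$ and $1<p<\infty$.}

\quad

In particular, both theorems apply to $K=\{f\}$, where $f$ is any
bounded continuous function.

\quad

\begin{center}
\textbf{3. Preliminaries}
\end{center}

From now on $1<p<\infty$ and $1/p+1/q=1$. The two quoted
inequalities are B and C; items A and D are elementary.

\quad

A. By Parseval's identity and duality, $\|m\|_{M_p}$ is the least
$c$ such that
$$
\bigg|\int_\Gamma m\,\widehat u\,\overline{\widehat v}\,\bigg|
\leq c\,\|u\|_p\|v\|_q,
\qquad u\in L^p\cap L^2(G),\quad v\in L^q\cap L^2(G).
\eqno(1)
$$
Hence $\|\sum m_n\|_{M_p}\leq\sum\|m_n\|_{M_p}$ for every series
that converges in $L^\infty$. When $G=\mathbb Z^d$, it is enough to
check (1) for finitely supported $u$ and $v$.

\quad

B. \emph{The Littlewood--Paley inequality} [17, Ch.~IV, Sec.~5].
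For $u\in L^2(\mathbb R^d)$ and a measurable set $E$ put
$S_Eu=(1_E\widehat u)^\vee$. Let $\Delta_1$ be the family of dyadic
rectangles, that is, of products of $d$ intervals of the form
$\pm(2^k,2^{k+1}]$, $k\in\mathbb Z$. There is a constant $B_p$,
depending only on $p$ and $d$, such that
$$
\bigg\|\bigg(\sum_{R\in\Delta_1}|S_Ru|^2\bigg)^{1/2}\bigg\|_p
\leq B_p\|u\|_p, \qquad u\in L^p\cap L^2(\mathbb R^d).
\eqno(2)
$$

\quad

C. \emph{Khintchine's inequality in a Hilbert space} (see
[4, 11.1]). Let $\varepsilon_j$ be independent symmetric random
signs. There is a constant $A_p\geq1$ such that, for any finitely
many vectors $z_j$ in a Hilbert space,
$$
A_p^{-p}\Big(\sum\|z_j\|^2\Big)^{p/2}
\leq\mathbb E\,\Big\|\sum\varepsilon_jz_j\Big\|^p
\leq A_p^{p}\Big(\sum\|z_j\|^2\Big)^{p/2}.
\eqno(3)
$$

\quad

D. Every real $t\neq0$ has a unique nonterminating binary expansion
$$
t=\pm(2^{k_1}+2^{k_2}+\ldots), \qquad k_1>k_2>\ldots,
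\quad k_n\in\mathbb Z.
$$
Put $[t]_n=\pm(2^{k_1}+\ldots+2^{k_n})$. The level sets of the map
$t\mapsto[t]_n$ are the intervals $\pm(a,a+2^{k_n}]$, where
$a=2^{k_1}+\ldots+2^{k_n}$; we say that they have rank $n$.

In $\mathbb R^d$ we ignore the coordinate hyperplanes and define
$[\xi]_n$ coordinatewise. Let $\Delta_n$ be the countable partition
into the level sets of $\xi\mapsto[\xi]_n$, and let $a_I$ be the
value of this map on $I\in\Delta_n$. For $n=1$ this agrees with B.
Knowing $[\xi]_{n+1}$ is the same as knowing $[\xi]_n$ together
with the leading term $[\,\xi-[\xi]_n\,]_1$ of the remainder.
Therefore $\Delta_{n+1}$ consists of the nonempty sets among
$$
I\cap(a_I+R), \qquad I\in\Delta_n,\quad R\in\Delta_1,
\eqno(4)
$$
and each of its members occurs in this list exactly once.

\quad

\begin{center}
\textbf{4. Proofs of the Theorems}
\end{center}

We begin with three short lemmas.

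The multipliers in the first lemma are known. Rank two goes back,
in the periodic case, to Marcinkiewicz [11], every fixed rank is
covered by [16], and the dependence of the square functions on $p$
is studied by Bakas [1]. The proof below combines two standard
devices: translation in frequency, used for instance in [1], and
randomization in the manner of Marcinkiewicz and Zygmund [12].

\quad

\textsc{Lemma 1.} \emph{There is a constant $C=C(p,d)$ such that
$\|m\|_{M_p}\leq C^n\|m\|_\infty$ for every $n\geq1$ and every
bounded function $m$ that is constant on each $I\in\Delta_n$.}

\quad

\emph{Proof.} Put $\sigma_nu=(\sum_{I\in\Delta_n}|S_Iu|^2)^{1/2}$.
We claim that
$$
\|\sigma_nu\|_p\leq(A_p^2B_p)^n\|u\|_p,
\qquad u\in L^p\cap L^2(\mathbb R^d).
\eqno(5)
$$
For $n=1$ this follows from (2). Assume it for some $n$. Then the
functions $u_I(x)=e^{-2\pi i a_I\cdot x}S_Iu(x)$, $I\in\Delta_n$,
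belong to $L^p\cap L^2$, and $|S_Ru_I|=|S_{I\cap(a_I+R)}u|$. So, by
(4),
$$
(\sigma_nu)^2=\sum_{I\in\Delta_n}|u_I|^2, \qquad
(\sigma_{n+1}u)^2=\sum_{I\in\Delta_n}(\sigma_1u_I)^2.
$$
Take a finite set $F\subset\Delta_n$ and let
$U=\sum_{I\in F}\varepsilon_Iu_I$. Apply first (3) to the vectors
$(S_Ru_I(x))_{R}\in l^2(\Delta_1)$, then (2) to $U$, and then (3)
to the numbers $u_I(x)$:
$$
\int\Big(\sum_{I\in F}(\sigma_1u_I)^2\Big)^{p/2}
\leq A_p^p\,\mathbb E\int(\sigma_1U)^p
\leq A_p^pB_p^p\,\mathbb E\int|U|^p
\leq A_p^{2p}B_p^p\int(\sigma_nu)^p.
$$
Letting $F$ increase to $\Delta_n$, we get (5) for $n+1$.

Now Parseval's identity and the Cauchy--Schwarz inequality give
$$
\bigg|\int m\,\widehat u\,\overline{\widehat v}\,\bigg|
\leq\|m\|_\infty\sum_{I\in\Delta_n}
\bigg|\int S_Iu\,\overline{S_Iv}\,\bigg|
\leq\|m\|_\infty\int\sigma_nu\cdot\sigma_nv.
$$
By H\"older's inequality and (5), used for $p$ and for $q$, the
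lemma holds with $C=A_p^2B_pA_q^2B_q$.

\quad

The function in the second lemma is a variant of the classical
singular functions defined by biased binary digits; compare Salem
[15].

\quad

\textsc{Lemma 2.} \emph{Let $\delta_2,\delta_3,\ldots\in(0,1)$ tend
to zero. Then there is an increasing homeomorphism $\varphi$ of
$\mathbb R$ onto itself that fixes $0$ and $1$ and satisfies}
$$
|\varphi(t)-\varphi([t]_n)|\leq\delta_n,
\qquad t\neq0,\quad n\geq2.
\eqno(6)
$$

\emph{Proof.} Define a measure $w_1$ on $\mathbb Z$ and probability
measures $w_n$, $n\geq2$, on $\mathbb N=\{1,2,\ldots\}$ by
$$
w_1(k)=\min(1,2^k), \qquad w_n(j)=\delta_n(1-\delta_n)^{j-1}.
$$
The Borel bijection $t\mapsto(k_1,\,k_1-k_2,\,k_2-k_3,\ldots)$
identifies $(0,\infty)$ with
$\mathbb Z\times\mathbb N\times\mathbb N\times\ldots$\,. Let $\mu$
be the measure on $(0,\infty)$ that corresponds to
$w_1\times w_2\times\ldots$\,, and let $\varphi$ be the odd
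function with
$$
\varphi(t)=\mu((0,t]), \qquad t>0.
$$
The value $\varphi(2^k)=\sum_{j<k}w_1(j)$ is finite, equals $1$ for
$k=0$, and tends to infinity with $k$. An interval
$I\subset(0,\infty)$ of rank $n\geq2$ is obtained by fixing
$k_1,\ldots,k_n$, so
$$
0<\mu(I)=w_1(k_1)\,w_2(k_1-k_2)\cdots w_n(k_{n-1}-k_n)\leq\delta_n.
$$
The upper bound gives (6). It also shows that $\mu$ has no atoms,
so that $\varphi$ is continuous. The lower bound shows that
$\varphi$ is strictly increasing, because the intervals of rank $n$
containing a given point shrink to that point as
$n\rightarrow\infty$. The lemma is proved.

\quad

The third lemma is stated in [10]; we give it a shorter proof.

\quad

\textsc{Lemma 3.} \emph{If $K$ is uniformly equicontinuous on each
ball in $\mathbb R^d$, then for some homeomorphism $\psi$ of
$\mathbb R^d$ onto itself the family $\{f\circ\psi : f\in K\}$ is
uniformly equicontinuous on all of $\mathbb R^d$.}

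\quad

\emph{Proof.} Choose $1\geq\rho_1\geq\rho_2\geq\ldots>0$ so that
$$
|f(x)-f(y)|\leq1/j \qquad\textrm{if}\quad
f\in K,\quad |y|\leq j,\quad |x-y|\leq\rho_j.
\eqno(7)
$$
Let $\lambda$ be a continuous nondecreasing function on
$[0,\infty)$ with $\lambda(j-1)=1/\rho_j$ for $j\geq1$. Then
$\lambda\geq1$, and $\chi(x)=\lambda(|x|)x$ is a homeomorphism of
$\mathbb R^d$ onto itself. Let $|x|\geq|y|$. Since
$x\cdot(x-y)\geq0$, the two summands in
$$
\chi(x)-\chi(y)=\lambda(|y|)(x-y)+\big(\lambda(|x|)-\lambda(|y|)\big)x
$$
have a nonnegative scalar product, whence
$|\chi(x)-\chi(y)|\geq\lambda(|y|)\,|x-y|$.

Suppose also that $|\chi(x)-\chi(y)|\leq\rho_n$, and let $j$ be the
least integer with $j\geq n$ and $j\geq|y|$. If $j=n$, then
$|x-y|\leq\rho_j$ because $\lambda\geq1$. If $j>n$, then $|y|>j-1$,
and again $|x-y|\leq1/\lambda(|y|)\leq\rho_j$. In either case (7)
gives $|f(x)-f(y)|\leq1/n$ for all $f\in K$. So we can take
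$\psi=\chi^{-1}$.

\quad

\emph{Proof of Theorem 1.} By Lemma 3 it is enough to treat a
family $K$ that is uniformly equicontinuous on $\mathbb R^d$. For
$n\geq2$ choose $\delta_n\in(0,1/n)$ so that
$$
|f(x)-f(y)|\leq\frac1{n!} \qquad\textrm{if}\quad
f\in K,\quad \max_i|x_i-y_i|\leq\delta_n.
$$
Take $\varphi$ from Lemma 2 and put
$$
h(\xi)=(\varphi(\xi_1),\ldots,\varphi(\xi_d)).
\eqno(8)
$$
For $f\in K$ let $g=f\circ h$ and $g_n(\xi)=g([\xi]_n)$. By (6) we
have $\|g-g_n\|_\infty\leq1/n!$, so
$$
g=g_2+\sum_{n=2}^\infty(g_{n+1}-g_n) \qquad\textrm{in } L^\infty.
$$
The function $g_2$ is constant on each member of $\Delta_2$. The
difference $g_{n+1}-g_n$ is constant on each member of
$\Delta_{n+1}$ and is bounded by $2/n!$. Hence, by Lemma 1 and
Section~3,\,A, for every $p$, $1<p<\infty$,
$$
\|g\|_{M_p}\leq C^2\|f\|_\infty+\sum_{n=2}^\infty\frac{2C^{n+1}}{n!}
\leq C^2\|f\|_\infty+2Ce^C.
\eqno(9)
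$$
Theorem 1 is proved.

\quad

\emph{Proof of Theorem 2.} View $K$ as a family of periodic
functions on $\mathbb R^d$. They are bounded and uniformly
equicontinuous there, so the preceding proof gives a map $h$ of the
form (8) for which (9) holds. As $\varphi$ fixes $0$ and $1$, the
restriction of $h$ to $Q=[0,1]^d$ defines a homeomorphism of
$\mathbb T^d$ onto itself. Let $f\in K$. By Lemma 1 with $n=1$ the
function $1_Q$ is in $M_p(\mathbb R^d)$, and hence so is
$m=1_Q\cdot(f\circ h)$.

What remains is a case of Jodeit's theorem [6], which we check
directly. Fix a Schwartz function $\eta$ with $\widehat\eta=1$ on
$Q$, and put $c=\sup_x\sum_{k\in\mathbb Z^d}|\eta(x-k)|$; note that
$\|\eta\|_1\leq c$. Given finitely supported sequences $a,b$ on
$\mathbb Z^d$, let
$$
u(x)=\sum_ka_k\,\eta(x-k), \qquad v(x)=\sum_kb_k\,\eta(x-k).
$$
H\"older's inequality gives
$|u(x)|^p\leq c^{p-1}\sum_k|a_k|^p|\eta(x-k)|$, so
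$\|u\|_p\leq c\|a\|_p$. Likewise $\|v\|_q\leq c\|b\|_q$. On $Q$ we
have $\widehat u=\widehat a$ and $\widehat v=\widehat b$. Therefore
$$
\bigg|\int_Q(f\circ h)\,\widehat a\,\overline{\widehat b}\,\bigg|
=\bigg|\int_{\mathbb R^d}m\,\widehat u\,\overline{\widehat v}\,\bigg|
\leq c^2\|m\|_{M_p(\mathbb R^d)}\|a\|_p\|b\|_q,
$$
which is (1) for the torus. Theorem 2 is proved.

\quad

\begin{center}
\textbf{5. Remarks and Open Problems}
\end{center}

1. The homeomorphism constructed above is defined in terms of the
moduli of continuity of $K$ alone; no multiplier norm enters its
definition. The constants in (9) depend only on $p$ and $d$. In
particular, a uniformly bounded family $K$ is carried to a bounded
subset of each $M_p$, which recovers the supplementary estimate in
[10, Sec.~5, Remark~5].

2. It is asked in [10, Sec.~5, Remark~4] whether, for $d\geq2$,
maps of the form
$$
h(\xi)=(\varphi_1(\xi_1),\ldots,\varphi_d(\xi_d)),
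\eqno(10)
$$
where each $\varphi_i$ is a homeomorphism of $\mathbb R$ onto
itself, suffice for every bounded continuous function. A negative
answer is expected there, and it is correct: \emph{for $d\geq2$
there is a bounded continuous real function $f$ on $\mathbb R^d$
such that $f\circ h\notin M_p(\mathbb R^d)$ for all $h$ of the form}
(10) \emph{and all $p\neq2$, $1<p<\infty$.} Thus a step like
Lemma~3 is unavoidable.

To see this, let $X$ be the set of continuous functions
$\mathbb R\rightarrow[-1,1]$ vanishing at infinity. Take a sequence
$f_1,f_2,\ldots$ in $X$ that is dense in the uniform norm, and put
$$
f(x)=\sum_{j=1}^\infty f_j(x_1)\max(0,\,1-|x_2-j|).
$$
Suppose that $f\circ h\in M_p(\mathbb R^d)$. By de Leeuw's theorem
[3], fixing all but one of the variables in a continuous element of
$M_p(\mathbb R^d)$ gives an element of $M_p(\mathbb R)$ of no
greater norm. Taking $\xi_2=\varphi_2^{-1}(j)$, we find that the
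functions $f_j\circ\varphi_1$ satisfy (1) with a common constant.
They are again dense in $X$, so every measurable function
$\mathbb R\rightarrow[-1,1]$ is the limit almost everywhere of a
sequence of them. By dominated convergence, (1) passes to such
limits. Hence $M_p(\mathbb R)=L^\infty(\mathbb R)$, which is false
for $p\neq2$ (see [5, Ch.~I]).

3. Another problem from [10, Sec.~5] is whether $f\circ h$ can be
made a multiplier of weak type $(1,1)$. Our argument gives no
information on it, since (2) fails for $p=1$.

\quad

\begin{center}
\textbf{References}
\end{center}

\flushleft
\begin{enumerate}

\item O. Bakas, ``Sharp asymptotic estimates for a class of
    Littlewood--Paley operators'', arXiv:2004.11319.

\item N. K. Bary, \emph{A treatise on trigonometric series},
    Vols. I, II, Pergamon Press, Oxford, 1964.

\item K. de Leeuw, ``On $L_p$ multipliers'', \emph{Ann. of Math.},
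    81 (1965), 364--379.

\item J. Diestel, H. Jarchow, A. Tonge, \emph{Absolutely summing
    operators}, Cambridge University Press, Cambridge, 1995.

\item L. H\"ormander, ``Estimates for translation invariant
    operators in $L^p$ spaces'', \emph{Acta Math.}, 104 (1960),
    93--140.

\item M. Jodeit, ``Restrictions and extensions of Fourier
    multipliers'', \emph{Studia Math.}, 34 (1970), 215--226.

\item J.-P. Kahane, Y. Katznelson, ``S\'eries de Fourier des
    fonctions born\'ees'', \emph{Studies in Pure Math.}, in Memory
    of Paul Tur\'an, Budapest, 1983, pp.~395--410.

\item G. Kozma, A. Olevskii, ``Luzin's problem on Fourier
    convergence and homeomorphisms'', arXiv:2112.00078.

\item V. Lebedev, ``The Sobolev space $W_2^{1/2}$: Simultaneous
    improvement of functions by a homeomorphism of the circle'',
    arXiv:2511.07840.

\item V. Lebedev, A. Olevskii, ``Homeomorphic changes of variable
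    and Fourier multipliers'', \emph{J. Math. Anal. Appl.}, 481:2
    (2020), 123502; arXiv:1803.02177.

\item J. Marcinkiewicz, ``Sur les multiplicateurs des s\'eries de
    Fourier'', \emph{Studia Math.}, 8 (1939), 78--91.

\item J. Marcinkiewicz, A. Zygmund, ``Quelques in\'egalit\'es pour
    les op\'erations lin\'eaires'', \emph{Fund. Math.}, 32 (1939),
    115--121.

\item A. M. Olevskii, ``Change of variable and absolute convergence
    of Fourier series'', \emph{Soviet Math. Dokl.}, 23 (1981),
    76--79.

\item A. M. Olevskii, ``Modifications of functions and Fourier
    series'', \emph{Russian Math. Surveys}, 40 (1985), 181--224.

\item R. Salem, ``On some singular monotonic functions which are
    strictly increasing'', \emph{Trans. Amer. Math. Soc.}, 53
    (1943), 427--439.

\item P. Sj\"ogren, P. Sj\"olin, ``Littlewood--Paley decompositions
    and Fourier multipliers with singularities on certain sets'',
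    \emph{Ann. Inst. Fourier, Grenoble}, 31 (1981), 157--175.

\item E. M. Stein, \emph{Singular integrals and differentiability
    properties of functions}, Princeton University Press,
    Princeton, 1970.

\end{enumerate}

\end{document}
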